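# A short proof of the Biringer–Souto decomposition of thick hyperbolic 3-manifolds of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biringer and Souto proved that the convex core of a thick hyperbolic 3-manifold of bounded rank is a union of boundedly many bounded blocks, product regions and thin 1-handles. We give a short proof of the full theorem, using folding, first Betti numbers and local convexity. It also shows that in rank $k$ one needs at most $k^2$ product regions, each of genus at most $k$.

## 1. The theorem

Hyperbolic 3-manifolds are complete, connected and orientable. Fix $\epsilon>0$, and call $M$ *thick* if its injectivity radius is everywhere at least $\epsilon$. We write $CC(M)$ for the convex core. Diameters are measured in the ambient manifold unless called intrinsic. Homology has rational coefficients. A *level surface* of $\Sigma\times I$ is an embedded surface whose inclusion is a homotopy equivalence.

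We use the definitions of [BS].

A *simplicial ruled surface* is a map of a triangulated closed surface that sends each triangle to a geodesic triangle, coned from a vertex, and has cone angles at least $2\pi$. Degenerate triangles are allowed. They are collapsed first, and angles are measured at the vertices where the result is a surface.

A *product region* of genus $g$ is a properly embedded $U\cong\Sigma_g\times I$, with $I=[0,1]$, $[0,\infty)$ or $\mathbb R$, that has a regular neighbourhood $\mathcal N(U)$ with the following property. Every point of $U$ lies on a good surface, and every component of $\partial U$ lies in the 1-neighbourhood of one. Here a *good surface* is a simplicial ruled homotopy equivalence $\Sigma_g\to\mathcal N(U)$ that is not accidentally thin: its essential loops of length less than 1 remain essential in $M$. (In [BS] this is required only for a smaller length.)

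A *$\delta$-thin 1-handle* is a ball in $CC(M)$ bounded by an annular component of the $\delta$-thin part of $\partial CC(M)$ and two properly embedded discs of intrinsic diameter less than 2.

**Theorem 1.** *Let $\delta=\min(\epsilon,1)/100$. For every $k$ there are a number $B=B(k,\epsilon)$ and a finite set $\mathcal M=\mathcal M(k,\epsilon)$ of compact 3-manifolds as follows. Let $M$ be thick, with $\operatorname{rank}\pi_1M\le k$ and $CC(M)$ three-dimensional. Then $CC(M)$ contains a pairwise disjoint family consisting of*

- *at most $3k-3$ $\delta$-thin 1-handles, and*
- *at most $k^2$ product regions of genus at most $k$, lying in the interior of $CC(M)$,*

*such that the closure of every complementary component has diameter at most $B$ and is homeomorphic to a member of $\mathcal M$.*

**Previous work.** With functions $n(k)$ and $g(k)$ in place of $k^2$ and $k$, this is the main theorem of Biringer and Souto's memoir [BS]. To my knowledge theirs is the only proof. It builds on the carrier graphs of White [Wh] and Souto [So], and on [BS1, BS2]. Parts of the rank two case were known to Agol. The functions $n$ and $g$ in [BS] arise by iterating an exponential about $15k$ times.

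**What is new.** The proof is new, as are the bounds $k^2$ and $k$. We use no lemma of [BS]. In particular we need no variable curvature, drilling, shrinkwrapping, double compression bodies, barriers or acylindrical accessibility. As in [BS], the constant $B$ is not effective.

Given a sequence of manifolds, we build a *model* from finitely generated covers of its geometric limits, joined by long tubes. There are three main steps.

1. A model in which every degenerate end is matched with exactly one tube is locally convex. This replaces the analysis of how product regions compress.
2. Every model can be completed to such a model without increasing its first Betti number. "Half lives, half dies" both bounds the genus and makes the process stop.
3. Relative to a complete model, a shortest generating graph either has a bounded part that can be absorbed into the model, or has only long arcs. In the second case ping-pong describes the whole convex core.

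Several ideas are borrowed. Folding is due to Stallings [St]. Enlarging a group until its degenerate ends embed comes from [BS1], where termination is proved with deformation spaces; we use homology instead. Step 3 is a Nielsen argument in the spirit of [Wh, So, KW]. The tubes are assembled like necks in Ricci flow, and §7.1 adapts Canary's interpolation [Ca2].

## 2. Background

We use the following standard results. None concerns manifolds of bounded rank.

**(F1) Limits** [BP, Ch. E]. Pointed thick manifolds form a compact metrizable space. If $(M_i,x_i)\to(N,x)$, there are *comparison maps* $\phi_i$. These embed larger and larger compact subsets of $N$ in $M_i$, send $x$ to $x_i$, and pull back the metrics to metrics converging smoothly to that of $N$. Suitable lifts to $\mathbb H^3$ converge to the identity. In particular holonomies of loops converge, and essential loops stay essential.

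**(F2) Ends** [Ag, CG, Ca1, Th]. A thick $N$ with nontrivial finitely generated fundamental group is the interior of a compact manifold. Each end is of one of two kinds.

- A *convex cocompact* end has a neighbourhood disjoint from $CC(N)$, and the injectivity radius tends to infinity in it.
- A *degenerate* end has a neighbourhood inside $CC(N)$, and has genus at least 2.

So an end exited by level surfaces of bounded diameter is degenerate. If $CC(N)$ is three-dimensional, its boundary is intrinsically a closed hyperbolic surface.

**(F3) Covering theorem** (Thurston, Canary [Ca2]; in this form [BS1, §2]). Suppose that $N$ as in (F2) covers a noncompact thick manifold $N'$. Then each degenerate end of $N$ has a neighbourhood $\hat S\times[0,\infty)$ that finitely covers a neighbourhood $S\times[0,\infty)$ of an end of $N'$.

**(F4) Doubly degenerate manifolds.** These are the manifolds homeomorphic to $\Sigma_g\times\mathbb R$ with both ends degenerate.

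(a) For fixed $g$, the pointed thick ones form a compact set, and their fundamental groups are generated by based loops of uniformly bounded length. This follows from the filling theorem and Thurston's strong convergence theorem; see [Th, Ch. 9], [Ca2], [Mc, Ch. 4].

(b) If points $y_j$ exit a degenerate end of genus $g$ of a manifold $N$ as in (F2), then every limit of $(N,y_j)$ is doubly degenerate of genus $g$. This is folklore; a proof is in [BS2, §6].

**(F5) Topology.** Let $Q$ be a compact orientable 3-manifold.

(a) The kernel of $H_1(\partial Q)\to H_1(Q)$ is Lagrangian for the intersection form. So the genera of the boundary components sum to at most $b_1(Q)$.

(b) A closed incompressible surface in $\Sigma\times I$ is a level surface, and disjoint level surfaces cobound a product [Wa]. Every neighbourhood of the image of a homotopy equivalence $\Sigma\to\Sigma\times\mathbb R$ contains a level surface ([FHS]; see [CMi, Thm. 2.5]).

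(c) If $Q$ is irreducible and has a $\pi_1$-surjective boundary component, it is a compression body. If another boundary component has the same genus, $Q$ is therefore a product. See [CMc, Ch. 3].

(d) Only finitely many irreducible $Q$ with nonempty boundary have a given fundamental group (Johannson, Swarup [Sw]; see [CMc, Ch. 4]).

## 3. Tubes

### 3.1 The tube part of a thick manifold

Fix $k\ge2$. Let $\mathcal D$ be the compact set of pointed thick doubly degenerate manifolds of genus at most $k$.

Call a smooth closed embedded surface $S$ *$D$-bounded* if its intrinsic diameter is less than $D$ and the normal exponential map embeds $S\times[-1/D,1/D]$. This condition persists under comparison maps. It also bounds the curvature of $S$. So by Arzelà–Ascoli, $D$-bounded surfaces at bounded distance from the base points of a convergent sequence subconverge in $C^1$ to an embedded surface.

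**Lemma 2.** *There are $D$, $D'$ and an open neighbourhood $\mathcal O$ of $\mathcal D$ such that every thick $M$ has a closed subset $T(M)$ with these properties.*

*(a) $T(M)$ is a union of $D$-bounded surfaces and of* pieces. *The surfaces have genus between $2$ and $k$ and are at mutual distance at least $D$. A piece is a product $\Sigma\times[0,1]$ of diameter at most $2D'$ that is bounded by two of the surfaces and meets no other.*

*(b) If $(M,x)\in\mathcal O$, then $x\in\operatorname{int}T(M)$.*

*Proof.* For a convergent sequence in $\mathcal D$, the comparison maps eventually take a level surface to a level surface. Indeed, the genus is eventually constant, the image of a large compact subproduct is $\pi_1$-surjective by (F4a), and surface groups are Hopfian.

Compactness of $\mathcal D$ therefore gives first $D$, and then $D'$, such that every point $x$ of every manifold in $\mathcal D$ is a *neck point*, in the following sense.

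- The point $x$ lies on a $D$-bounded surface $S_x$ of genus between 2 and $k$.
- $S_x$ is a level surface of a compact product $V_x$ with $\bar B(x,10D)\subset\operatorname{int}V_x$ and $V_x\subset B(x,D')$.
- $S_x$ is $\pi_1$-injective in $B(x,2D')$.

If $(M_i,x_i)$ converges to a point of $\mathcal D$, the comparison maps show that $x_i$ is eventually a neck point. Since $\mathcal D$ is invariant under change of base point, it has an open neighbourhood $\mathcal O$ such that $B(x,10D)$ consists of neck points whenever $(M,x)\in\mathcal O$.

In $M$, choose a maximal $3D$-separated set $\{x_j\}$ of neck points, with associated $S_j\subset V_j$. The $S_j$ are at mutual distance at least $D$. If $S_l\subset V_j$, then $V_j\subset B(x_l,2D')$, so $S_l$ is incompressible in $V_j$ and hence is a level surface there.

When $0<d(x_j,x_l)\le7D$, the surfaces $S_j$ and $S_l$ therefore cobound a product $Q_{jl}\subset V_j$. Any other $S_m$ that meets $Q_{jl}$ lies inside it and is a level surface. These surfaces cut $Q_{jl}$ into pieces. Let $T(M)$ be the union of all the $S_j$ and $Q_{jl}$. Then (a) holds.

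Suppose that $S_j$ has no piece on one of its sides. Choose $y\in V_j$ on that side with $d(y,x_j)=4D$. The ball $B(y,3D)\subset V_j$ misses $S_j$. It contains no $x_l$, since $Q_{jl}$ would then lie on that side. By maximality, $y$ is not a neck point. So every frontier point of $T(M)$ is within $5D$ of a non-neck point. Every neck point is within $3D$ of $T(M)$, and (b) follows. ∎

Thus each component of $T(M)$ is a single surface, a properly embedded $\Sigma\times I$, or a surface bundle over the circle equal to $M$.

### 3.2 Places, segments and ports

There are only countably many compact 3-manifolds. So if Theorem 1 fails, there are manifolds $M_i$ satisfying its hypotheses for which the conclusion fails with $B=i$ and with $\mathcal M$ the first $i$ manifolds of a fixed list. Fix such a sequence and a nonprincipal ultrafilter $\omega$.

From now on limits are taken along $\omega$, and statements involving $i$ are asserted for $\omega$-almost all $i$. *Bounded* means bounded independently of $i$. A choice among finitely many possibilities may be taken independent of $i$. We will reach a contradiction by decomposing the $M_i$ with bounded diameters and finitely many topological types.

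A *place* $p$ is a sequence of points $x_i\in M_i$, up to bounded distance. It has a limit manifold $M_p$, for which we fix comparison maps $\phi_i$. If some $M_p$ is compact, then $\phi_i$ is an almost isometric diffeomorphism onto $M_i$, and the empty decomposition works. So **every $M_p$ is noncompact**. Call $p$ *regular* if $M_p$ is doubly degenerate of genus at most $k$, and *singular* otherwise.

A *tube* is a sequence of components of $T(M_i)$ of unbounded diameter. At any place that it meets, its surfaces and pieces converge. So the tube converges to a locally finite union of products, glued along their boundaries. No component of this limit is compact, because the tube is connected and unbounded. There are two cases.

- The place contains no boundary component of the tube. Then the limit is all of $M_p\cong\Sigma\times\mathbb R$, and $p$ is regular by (F2).
- The place contains one or two boundary components. Then the limit consists of one or two end neighbourhoods $\Sigma\times[0,\infty)$ in $M_p$, and $p$ is singular by Lemma 2(b).

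Conversely:

$(*)$ *If $W\subset M_p$ is an unbounded connected submanifold and $(M_p,y)\in\mathcal O$ for all $y\in W$, then $W$ lies in the limit of a single tube.*

Indeed, since $\mathcal O$ is open, $\phi_i(K)\subset T(M_i)$ for each compact $K\subset W$. In particular every regular place lies in a tube.

We will *mark* finitely many regular places. To mark $p$, delete from its tube the interior of one piece at $p$. The parts into which the tubes are cut are called *segments*; an uncut tube is also a segment. A *node* is a singular or marked place.

Each boundary component of a segment $U$ lies at a node $p$. There it bounds an end neighbourhood $E\cong\Sigma\times[0,\infty)$ of $M_p$ in the limit of $U$. We call $E$ a *port* of $U$. Distinct ports are disjoint, so a port determines both its segment and the boundary component. After a small isotopy, this boundary component of $U_i$ is exactly $\phi_i(\partial E)$.

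Until §8 we assume that **no tube is a bundle over the circle**.

## 4. Models

A *model* $X$ consists of the following finite data.

- *Vertex spaces*: coverings $\pi_v:N_v\to M_{p(v)}$, where $p(v)$ is a node and $\pi_1N_v$ is nontrivial and finitely generated.
- *Edge spaces*: copies of segments with nonempty boundary, repetitions allowed.
- For each port $E$ of each edge space, a lift of $E$ to some vertex space.

A lifted port is a neighbourhood of a degenerate end, by (F2). We say that the edge space *occupies* that end. Two lifted ports in a vertex space are equal or disjoint. The model is *complete* if every degenerate end of every vertex space is occupied exactly once. Models may be disconnected or empty.

Form a space $X_i$ by gluing each edge space $U_i$ to the vertex spaces, identifying $\phi_i(y)$ with the lift of $y$ for $y\in\partial E$. Define $f_i:X_i\to M_i$ to be the inclusion on edge spaces and $\phi_i\pi_v$ on $N_v$. Here $N_v$ is to be replaced by a compact core, independent of $i$ and as large as needed. This choice does not affect homotopy types.

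When we mark a new place $p$, we subdivide every edge space passing through it by inserting the vertex space $M_p$. This changes neither $X_i\to M_i$ nor completeness.

Call a map between spaces over $M_i$ *admissible* if it commutes up to homotopy with the maps to $M_i$, is bijective on components, and is surjective on $H_1$. By Mayer–Vietoris, replacing a connected subspace by another connected space, along an $H_1$-surjective map over $M_i$, is admissible. We use two such replacements. In both, the lifts of ports are carried along by composition.

**Merging.** Let $W$ be a connected space over one $M_p$, obtained from vertex spaces by identifying lifted surfaces or adding an arc. Replace $W$ by the cover of $M_p$ corresponding to the image of $\pi_1W$.

**Tightening.** Suppose that $N_v\to M_p$ factors through a cover $N'$ with finitely generated fundamental group, and that $H_1N_v\to H_1N'$ is surjective but not injective. Replace $N_v$ by $N'$. This lowers $b_1(N_v)$. If there is no such $N'$, call $N_v$ *tight*.

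**Lemma 3.** *Let $N\to M_p$ be a tight vertex space.*

*(a) Every degenerate end of $N$ of genus at most $k$ has a neighbourhood that is a lifted port.*

*(b) If $N$ is doubly degenerate, then $N=M_p$.*

*Proof.* (a) By (F3), a neighbourhood $\hat S\times[0,\infty)$ of the end covers a neighbourhood $S\times[0,\infty)$ of an end of $M_p$, with some finite degree $d$. Using a base point in $\hat S$, let $N'$ be the cover corresponding to the group generated by $\pi_1N$ and the image of $\pi_1S$. Each new generator has a power in $\pi_1N$. So $H_1N\to H_1N'$ is surjective, and by tightness it is injective.

The map $\hat S\to N'$ factors through $S$. Hence $J=\ker(H_1\hat S\to H_1S)$ dies in $H_1N$, and the intersection form vanishes on $J$ by (F5a). But $J$ is the orthogonal complement of the image of the transfer $H_1S\to H_1\hat S$, and the form is nondegenerate on that image. So it is nondegenerate on $J$, and $J=0$. Thus $\hat S$ and $S$ have the same genus, which is at least 2, and $d=1$.

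So the end neighbourhood embeds in $M_p$. By (F4b) and $(*)$, a smaller neighbourhood lies in the limit of a tube. It is therefore a neighbourhood of the end of a port. Since the port is a product, the lift extends over all of it.

(b) Let $g$ be the genus of $N$. By (F3) the covering has finite degree $d$. So it is surjective on homology, and tightness gives $b_1(M_p)=2g$. Also $b_2(M_p)\le1$. Hence $\chi(M_p)\le2-2g=d\,\chi(M_p)<0$, and $d=1$. ∎

**Proposition 4 (completion).** *A model with $b_1(X_i)\le k$ maps admissibly to a complete model that uses segments from at most $k-1$ additional tubes.*

*Proof.* Suppose that two edge spaces occupy the same end. They are then copies of the same segment, attached along the same boundary component. *Fold* them: identify the two copies and, if they are compact, merge the vertex spaces at their far ends. (These two vertex spaces may coincide.) The identification retracts the connected union of the two copies onto one of them, so the fold is admissible.

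Folding lowers the number of edge spaces. Tightening preserves that number and lowers $\sum_v b_1(N_v)$. So after finitely many moves, every vertex space is tight and no end is occupied twice.

Now truncate the vertex spaces at the lifted ports that are occupied, and truncate all other ends and all half-infinite edge spaces. This turns $X_i$ into a compact orientable 3-manifold of the same homotopy type. By (F5a), the genera of the unoccupied degenerate ends sum to at most $k$. It remains to prove the following, by induction on $g\le k$.

*An unoccupied degenerate end of genus $g$ in a tight vertex space can be filled admissibly, using at most $g-1$ tubes and leaving no new degenerate end unoccupied.*

By Lemma 3(a), the end is a lifted port. Attach a copy of its segment. If this segment ends at a marked place $q$, attach the vertex space $M_q$ and then the next segment, and continue. There are finitely many marked places, and the tube is not a bundle. So either we attach a half-infinite segment and are done, or we reach a port $E$ at a singular place $q$.

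In the second case, attach as a new vertex space the cover of $M_q$ corresponding to the image of $\pi_1E$. The port $E$ lifts to this cover, whose fundamental group is thus nontrivial. Tighten it, obtaining $N$. All these moves are admissible, and $b_1(N)\le2g$. By (F5a), the genera $g_1,\dots,g_m$ of the other degenerate ends of $N$ satisfy $\sum g_j\le g$.

Suppose that some $g_j=g$. Then $b_1(N)=2g$, so no tightening took place and $\pi_1E\to\pi_1N$ is onto. By (F5c), $N$ is doubly degenerate. Lemma 3(b) then says that $q$ is regular, a contradiction.

So every $g_j<g$, and induction applies to these ends. The number of tubes used is at most $1+\sum(g_j-1)$. This is at most $g-1$ in each of the cases $m=0$, $m=1$ and $m\ge2$. ∎

**Proposition 5 (convexity).** *For a complete model, the cores can be chosen so that $f_i$ is $\pi_1$-injective on each component of $X_i$ and identifies its universal cover with a closed convex subset of $\mathbb H^3$.*

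*Proof.* Let $N_v^+$ be the closed $R$-neighbourhood of $CC(N_v)$, where $R\ge1$ is so large that the occupied lifted ports lie in its interior. Remove the interiors of these ports from $N_v^+$. Since the model is complete, the result is a compact core $K_v$.

With these cores $X_i$ is a 3-manifold, and $f_i$ is locally injective, since $K_v$ and an adjacent edge space map to opposite sides of $\phi_i(\partial E)$. The pulled-back metric is complete, and $\partial X_i=\bigsqcup\partial N_v^+$.

This boundary is locally convex. Indeed, the $\rho$-neighbourhood of a convex set in $\mathbb H^3$ is supported at each boundary point by a surface equidistant from a plane, with principal curvatures $\tanh\rho$. So along a curve of geodesic curvature less than $\tanh1$, the distance to $CC(N_v)$ has no interior maximum greater than $R$. Near $K_v$, geodesics of $M_i$ pull back to curves whose curvature tends uniformly to 0. Hence short geodesics with endpoints in $N_v^+$ stay in $N_v^+$.

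So $f_i$ is locally an isometric embedding of a complete length space. Such a map into a nonpositively curved space is $\pi_1$-injective, and lifts to an isometric embedding of universal covers [BH, II.4.14]. ∎

From now on, complete models are always given these cores.

## 5. Absorbing short arcs

A *frame* for a complete model $X$ is a connected space $Z_i=X_i\cup Y_i$, with a $\pi_1$-surjective extension of $f_i$ to $Z_i$. Here $Y_i$ is a finite graph, attached to $X_i$ at some of its vertices and mapped piecewise geodesically. Its other vertices are *free*, and its edges are called *arcs*.

The *length* of a frame is the total length of its arcs. Its *rank* is the first Betti number of the graph $\bar Z_i$ obtained by collapsing each component of $X_i$ to a vertex. Thus $b_1(Z_i)$ is $b_1(X_i)$ plus the rank. Let $r(X)$ be the least rank of a frame, and let $s(X)$ be the number of components of $X$.

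**Proposition 6.** *There is a complete model $X$, using at most $k^2$ distinct segments, and a frame of rank $r(X)$, such that:*

- *the length is within a bounded amount $c$ of the infimum for frames of this rank;*
- *free vertices have valence at least 3;*
- *there are at most $3k-3$ arcs, each of unbounded length.*

*Proof.* Start with the empty model, for which $2\le r\le k$. We maintain the inequalities
$$b_1(X_i)+r(X)\le k,\qquad r(X)+s(X)\le k.$$

Take a frame of rank $r(X)$ whose length is within 1 of the infimum. Remove free vertices of valence 1 and 2. An Euler characteristic count leaves at most $3(r+s-1)$ arcs, so the combinatorial type is independent of $i$. Call an arc *short* if its length is bounded.

Suppose that the short arcs form a forest in $\bar Z_i$, each tree of which contains at most one non-free vertex. Contracting them changes the length by a bounded amount, and we are done.

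Otherwise the short arcs contain a subgraph $\sigma$ of one of two types:

(I) a circuit through free vertices only;

(II) a path with both ends on $X_i$ and all interior vertices free.

In either case $\sigma$ lies at a single place $p$. Mark $p$ if it is not yet a node.

In case (I), $\sigma$ is essential in $M_i$, since otherwise deleting one of its arcs would lower the rank. The loops $\phi_i^{-1}\sigma$ have bounded length and lie in a compact subset of $M_p$, so their homotopy class is independent of $i$. Add the corresponding cyclic cover of $M_p$ as a new component. It has no degenerate end, so the new model $X'$ is complete.

In case (II), each endpoint of $\sigma$ lies in a vertex space over $p$, or in an edge space at bounded distance from one. Extend $\sigma$ by bounded paths in $X_i$, so that it ends at fixed points of these vertex spaces. Again the homotopy class of $\phi_i^{-1}\sigma$ is independent of $i$. Merge this arc with the one or two vertex spaces at its ends. Since $b_1(X_i\cup\sigma)\le b_1(Z_i)\le k$, Proposition 4 then gives a complete model $X'$.

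In both cases we have an admissible map $X_i\cup\sigma\to X_i'$. Carrying the remaining arcs along it gives a frame $Z_i'$ for $X'$, with $b_1(Z_i')\le b_1(Z_i)$ and $\bar Z_i'=\bar Z_i/\sigma$. So both inequalities persist, and we repeat the construction.

Neither $r$ nor $r+s$ ever increases. A step of type (I) lowers $r$, and a step of type (II) lowers $r+s$, which stays positive. So there are at most $k$ steps of type (I) and at most $k-1$ of type (II). They introduce at most $(k-1)^2$ tubes and $2k-1$ marks. Hence at most $(k-1)^2+2k-1=k^2$ segments are used. ∎

## 6. When all arcs are long

Take $X$ and $Z_i$ from Proposition 6. The universal cover $\tilde Z$ of $Z_i$ is a tree of spaces, and it maps equivariantly to $\mathbb H^3$. Each vertex $u$ of the tree gives a closed convex set $C_u$: a point if $u$ is free, and otherwise a set given by Proposition 5. The stabilizer $G_u$ injects into $\pi_1M_i$, and is nontrivial unless $u$ is free.

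Equivariantly replace each arc by a shortest segment between the convex sets at its ends. No arc can be shortened by more than $c$. So these distances are positive, hence attained, and the conclusions of Proposition 6 persist.

Let $\mathrm{CH}\subset\mathbb H^3$ be the preimage of $CC(M_i)$. Parametrize each oriented lifted arc $e:[0,\ell_e]\to\mathbb H^3$ by length. Let $P_t(e)$ be the closed half-space beyond the plane orthogonal to $e$ at $e(t)$, and let $\bar e$ be the reversed arc.

**Proposition 7.**

*(a) Remove from $M_i$ the interiors of the segments used by $X$. The fundamental groups of the remaining components lie in a finite set of isomorphism classes, independent of $i$.*

*(b) $\mathrm{CH}$ lies in a bounded neighbourhood of the image of $\tilde Z$.*

*(c) There is $L'$ such that, for every lifted arc $e$ and all $t\in[L',\ell_e-L']$, the plane $\partial P_t(e)$ meets $\mathrm{CH}$ in a disc. Its boundary has length less than $\delta$ and is essential in $\partial\mathrm{CH}$.*

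*Proof.* Let $e\ne e'$ be lifted arcs leaving the same vertex $u$, and put $t_0=c+2\epsilon$. We claim that
$$d(e(t_0),e'(t_0))\ge2\epsilon.\tag{1}$$
If $e$ and $e'$ project to the same oriented arc, they differ by a nontrivial element of $G_u$, and (1) follows from thickness. Otherwise, equivariantly slide the initial point of $e'$ through $C_u$ and along $e$ to $e(t_0)$, and join it directly to $e'(t_0)$. This gives a frame of the same rank, shorter by $t_0-d(e(t_0),e'(t_0))$. The saving is at most $c$, which proves (1).

Next we show that there is $L$, independent of $i$, such that
$$\text{the half-spaces }P_L(e),\text{ for }e\text{ leaving }u,\text{ are pairwise disjoint.}\tag{2}$$
Suppose that $z\in P_L(e)\cap P_L(e')$. The angle between $e$ and $[e(0),z]$ is at most $\theta$, where $\theta\to0$ as $L\to\infty$. Since $e$ is a shortest segment from the convex set $C_u$, it makes an angle of at least $\pi/2$ with $[e(0),e'(0)]$. The same holds for $e'$. So either $e(0)=e'(0)$, or the triangle $e(0)\,e'(0)\,z$ has two angles of at least $\pi/2-\theta$. The law of cosines gives
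$$\cosh d(e(0),e'(0))\le\frac{1+\sin^2\theta}{\cos^2\theta}.$$
For large $L$, the segments $[e(0),z]$ and $[e'(0),z]$ are therefore uniformly close to each other. Up to time $t_0$ they are also close to $e$ and $e'$. This contradicts (1), and proves (2).

(a) Let $F_u$ be the complement of the interiors of the half-spaces $P_{\ell_e/2}(e)$, for $e$ leaving $u$. By (2), it is a convex region containing $C_u$ and bounded by planes that are far apart. Glue the $F_u$ along these planes according to the tree. The result is a complete hyperbolic manifold with a local isometry to $\mathbb H^3$, which must be an isometry. So the $F_u$ tile $\mathbb H^3$. An element of the kernel of $\pi_1Z_i\to\pi_1M_i$ thus lies in every $G_u$, and is trivial.

Hence $X_i$ embeds in $M_i$, and $M_i$ is obtained by gluing the spaces $F_u/G_u$ along at most $3k-3$ planes. Nearest-point projection deformation retracts $F_u/G_u$ onto $C_u/G_u$, which is a point or a component of $X_i$. So each group in (a) is a free product of some of the groups $\pi_1K_v$ and a free group of rank at most $3k-3$.

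(b) By (2), the part of $\tilde Z$ beyond an arc $e$ lies in $P_{\ell_e-L}(e)$. So for each $u$, the image of $\tilde Z$ lies in
$$W_u=C_u\cup\bigcup_{e\text{ leaving }u}\big(e\cup P_{\ell_e-L}(e)\big).$$
This image is $\pi_1M_i$-invariant, so $\mathrm{CH}$ lies in the closed convex hull of $W_u$. Any two points of $W_u$ are joined in $W_u$ by at most five geodesic segments. By Carathéodory's theorem and thinness of triangles, the hull lies within a universal distance of $W_u$. But $F_u$ is far from the half-spaces $P_{\ell_e-L}(e)$. So $\mathrm{CH}\cap F_u$ is within that distance of $C_u\cup\bigcup e$.

(c) Likewise, $\mathrm{CH}$ lies in the convex hull of $P_{\ell_e-L}(e)\cup P_{\ell_e-L}(\bar e)$. In the Klein model centred at $e(t)$, these half-spaces are two opposite caps, which shrink as $L'\to\infty$. So for large $L'$ the convex set $\mathrm{CH}\cap\partial P_t(e)$ lies in a disc of circumference less than $\delta$.

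Each of the two half-spaces contains either some $C_u$ with $G_u\ne1$, or infinitely many free vertices, since these have valence at least 3. In either case it has a limit point of $\pi_1M_i$ at infinity. As $\mathrm{CH}$ is three-dimensional, the cross-section is a disc. Its boundary separates limit points on the boundary sphere of $\overline{\mathrm{CH}}$, so it is essential in $\partial\mathrm{CH}$. ∎

## 7. Product regions and handles

It remains to match segments and long arcs with the definitions of §1.

### 7.1 Segments give product regions

**Lemma 8.** *Let $(M_i,x_i)\to(N,x)\in\mathcal D$. Then $B(x_i,3)\subset CC(M_i)$. Moreover, for some compact $K\subset N$, the point $x_i$ lies on a simplicial ruled surface $\psi_i:\Sigma\to\phi_i(K)$ such that $\phi_i^{-1}\psi_i:\Sigma\to N$ is a homotopy equivalence.*

*Proof.* The limit set of $N$ is the whole sphere. So some finite set of loxodromic fixed points has a convex hull containing the ball of radius 4 about a lift of $x$. Fixed points converge by (F1), which gives the first claim.

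Let $\rho$ be the holonomy of $N\cong\Sigma\times\mathbb R$. Take a triangulation of $\Sigma$ whose only vertex is the base point, and a point $z\in\mathbb H^3$. Send the base lift of the vertex to $z$, and extend $\rho$-equivariantly by geodesic edges and triangles. This gives a homotopy equivalence $\Sigma\to N$.

A closed curve on the unit sphere that lies in no open hemisphere has length at least $2\pi$. So the angle condition holds at any vertex whose edge directions lie in no open hemisphere. An edge $a$ leaves $z$ in two directions, towards $\rho(a)^{\pm1}z$. The sum of these unit vectors is zero if $z$ is on the axis of $\rho(a)$, and otherwise points straight at that axis. So we have a simplicial ruled surface whenever $z$ is on the axis of an edge, or on the shortest segment between the axes of two noncommuting edges.

Any two surfaces with $z$ on the axis of an edge are joined by a family of simplicial ruled surfaces, continuous up to reparametrizing triangles. Indeed, any two one-vertex triangulations differ by flips [Ha], so two moves suffice.

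- Move $z$ along axes and along the shortest segments between them.
- To flip an edge $b$, first move $z$ to the axis of another edge. Add a vertex at the midpoint of $b$, joined to the four corners of the surrounding quadrilateral, and move it straight to the midpoint of the other diagonal.

In the second move the new vertex stays in the convex hull of its neighbours. So it satisfies the angle condition, unless it coincides with a corner and is collapsed to it.

Every $y\in N$ lies on a $D$-bounded level surface. By compactness, these surfaces have one-vertex triangulations with uniformly bounded edge lengths. By thickness, the vertex lifts to within a uniform distance of the axis of each of its edges. Moving it to such an axis gives a surface as above within a uniform distance of $y$.

Choose two such surfaces far out in the two ends, on opposite sides of a level surface through $x$, and join them by a family. This involves only finitely many axes and moves. The holonomies of the $\phi_i$ converge to $\rho$. So the same recipe gives families of simplicial ruled surfaces in $M_i$ whose pullbacks converge uniformly to the family in $N$.

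Each pullback is a homotopy between homotopy equivalences lying on opposite sides of $x$. Their intersection numbers with a vertical ray from $x$ differ. So the homotopy passes through $x$. ∎

**Corollary 9.** *Let $U$ be a segment. Removing suitable collars of bounded diameter from $U_i$ leaves a product region $U_i'$ whose open 3-neighbourhood lies in $CC(M_i)$.*

*Proof.* There is $R$ with the following property. Every $x\in U_i$ with $d(x,\partial U_i)\ge R$ has $B(x,3)\subset CC(M_i)$, and lies on a simplicial ruled surface in $B(x,R-1)$ that is a homotopy equivalence to $U_i$. Otherwise a diagonal argument gives counterexamples $x_i$ for constants $R_i\to\infty$. By §3.2 their place is regular, and its comparison maps take level surfaces to level surfaces of $U_i$. This contradicts Lemma 8.

These surfaces are not accidentally thin. A loop of length less than 1 that is null-homotopic in $M_i$ bounds a disc in its own 1-neighbourhood, hence in $U_i$.

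For each port $E$ of $U$, choose $y\in E$ with $d(y,\partial E)=3R$. By (F5b), there is a level surface in the 1-neighbourhood of the surface through $\phi_i(y)$. It is at distance more than $R$ from $\partial U_i$, and cuts off a collar of bounded diameter. Remove these collars, and take $\mathcal N(U_i')=U_i$. ∎

By (F1), $U_i'$ contains loops that are essential in $M_i$. So it lies in no ball.

### 7.2 Thin annuli give handles

Let $M$ be as in Theorem 1. The components of the $\delta$-thin part of $\partial CC(M)$ are annuli about distinct closed geodesics. They have disjoint closures, and their boundary curves have length at most $2\sinh\delta<3\delta$. By thickness they lift homeomorphically to $\partial\mathrm{CH}$. Call such an annulus *long* if its lifts have diameter at least 3 in $\mathbb H^3$.

**Lemma 10.** *The long annuli belong to pairwise disjoint $\delta$-thin 1-handles, at most $3k-3$ in number, whose discs have intrinsic diameter at most $6\delta$.*

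*Proof.* By (F5a), $\partial CC(M)$ has total genus at most $k$, which gives the count.

Lift each boundary curve $\gamma$ of a long annulus to $\tilde\gamma$. Cone it from an interior point $o$ of $\mathrm{CH}$ within distance $\delta$ of $\tilde\gamma$. The cone is a properly embedded disc in $B(o,3\delta)$, and this ball embeds in $M$.

Suppose that the discs of two curves $\gamma\ne\gamma'$ meet. Then some lift $\tilde\gamma'$ lies in $B(o,9\delta)$. In the Klein model $\overline{\mathrm{CH}}$ is a convex body, and $\tilde\gamma\cup\tilde\gamma'$ cuts its boundary sphere into two discs and an annulus. Both discs contain limit points, because the curves are essential. If the annulus contains no limit point, then the two curves are homotopic in $\partial\mathrm{CH}$, and it is a lift of a long annulus. So each of the three regions contains a point, possibly ideal, at distance at least 1 from $o$.

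The geodesic between any two of these three points meets the cone from $o$ over $\tilde\gamma\cup\tilde\gamma'$. So it passes within $9\delta<0.1$ of $o$. The three points then subtend pairwise angles greater than $2\pi/3$ at $o$, which is impossible. Hence the discs are disjoint.

Each long annulus forms a sphere with its two discs, and this sphere bounds a ball in $M$. The ball lies in $CC(M)$, since the components of $M\setminus CC(M)$ are unbounded and miss the sphere. Each sphere meets $\partial CC(M)$, so none lies inside another ball. Thus the balls are disjoint. ∎

## 8. Proof of Theorem 1

Suppose first that some tube is a bundle over the circle. Mark one place, and apply Corollary 9 to the single resulting segment. The complement of the product region has closure $\Sigma\times[0,1]$ and bounded diameter. This contradicts the choice of the $M_i$.

Otherwise, take the model and frame of §6. Let $\mathcal U$ consist of the product regions $U_i'$ in the segments used by the model. They are disjoint, number at most $k^2$, and have genus at most $k$. Let $\mathcal H$ consist of the handles of Lemma 10. The boundary of a handle is within distance 1 of $\partial CC(M_i)$, so it misses every $U_i'$. No $U_i'$ lies in a ball, so the handles are disjoint from the product regions. Call the closures of the complementary components in $CC(M_i)$ *blocks*.

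**Diameter.** Fix a lifted arc $e$. The curves of Proposition 7(c) sweep out part of the interior of one lifted thin annulus, which is therefore long. The boundary curves of this annulus avoid the slab between $\partial P_{L'}(e)$ and $\partial P_{\ell_e-L'}(e)$. So the discs of its lifted handle avoid the slab between $\partial P_{L'+1}(e)$ and $\partial P_{\ell_e-L'-1}(e)$. The part of $\mathrm{CH}$ in this smaller slab is connected and adjacent to the annulus, so it lies in the lifted handle.

By Proposition 7(b), every point $y$ of a block is at bounded distance from some $z\in Z_i$. The point $z$ is not far from both ends of an arc containing it, or $y$ would be inside a handle. Nor is it deep in a segment, or $y$ would be inside a product region. So $y$ is at bounded distance from an endpoint of an arc or from some $f_i(K_v)$. Thus the blocks are covered by boundedly many balls of bounded radius. Being connected, they have bounded diameter.

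**Topology.** Each block is a compact orientable 3-manifold, with nonempty boundary since the $M_i$ have unbounded diameter. It is irreducible. Indeed, a sphere in its interior bounds a ball in $M_i$. That ball contains no product region and no component of $M_i\setminus CC(M_i)$, and hence no handle.

The complement of the product regions in $M_i$ deformation retracts onto their complement in $CC(M_i)$. The blocks are obtained from the latter by removing 1-handles. So the fundamental group of a block is a free factor of one of the groups in Proposition 7(a). By the theorems of Grushko and Kurosh, a finitely generated group has finitely many free factors up to isomorphism. By (F5d), the blocks have finitely many homeomorphism types.

This contradicts the choice of the $M_i$ in §3.2, and proves Theorem 1. ∎
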